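\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\nn}{\mathbf{n}}
\DeclareMathOperator{\sgn}{sgn}

\title{The mean shape of L\'evy flight excursions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The mean height of a random walk with heavy-tailed steps, conditioned to stay positive
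and to return to zero after $n$ steps, is determined as a function of time. In 2003,
Baldassarri, Colaiori, and Castellano conjectured from simulations that for symmetric
steps the rescaled profile is a semicircle, whatever the stability index $\alpha$.
This conjecture is proved and extended to asymmetric steps: the limit is
$\frac{\alpha}{\Gamma(1+1/\alpha)}\,t^{\rho}(1-t)^{1-\rho}$, where $\rho$ is the
positivity parameter. A local bound on the step distribution is assumed only for
$\alpha\le 1/2$, and there it cannot be omitted. The proof rests on a recurrence for
marked paths, modelled on one for generalized Dyck paths. The mean shape of stable
excursions that end with a jump across zero is also computed, and it does depend
on $\alpha$.
\end{abstract}

\section{Introduction}\label{sec:intro}

The subject of this article is the average trajectory of a random walk that stays
positive until it returns to its starting point. We obtain an explicit limit formula for
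walks attracted to a stable law, which settles the semicircle conjecture for L\'evy
flights. We first introduce the walks and the statistic, and then describe the problem
and earlier work on it.

Throughout, $X=(X_t)_{t\ge0}$ is a strictly stable L\'evy process with index
$\alpha\in(0,2]$ and positivity parameter $\rho=\PP(X_1>0)\in(0,1)$. We write
$\gamma=1/\alpha$ and fix the scale by
\[
  \E e^{i\theta X_1}=\exp\big(-|\theta|^{\alpha}e^{-i\pi\alpha(\rho-1/2)\sgn\theta}\big).
\]
The symmetric case is $\rho=1/2$. By Fourier inversion, the density $g$ of $X_1$ satisfies
\begin{equation}\label{eq:g0}
  g(0)=\Gamma(1+\gamma)\,\frac{\sin\pi\rho}{\pi}.
\end{equation}

\begin{definition}[Flight]\label{def:flight}
  Let $S_n=\xi_1+\dots+\xi_n$ be a random walk whose independent and identically
  distributed steps either have a bounded density, or are integer-valued and aperiodic
  (not supported by $a\mathbb Z+b$ for any $a\ge2$). We call $S$ an
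  \emph{$(\alpha,\rho)$-flight} if $S_n/a_n$ converges in law to $X_1$ for some
  positive sequence $(a_n)$.
\end{definition}

The sequence $(a_n)$ is then regularly varying with index $\gamma$. We write $p_n$ for
the density or mass function of $S_n$, and $p=p_1$. In the integer case, integrals over
steps or heights are to be read as sums.

\begin{definition}[Excursion and mean shape]\label{def:excursion}
  An \emph{excursion} of length $n$ is a path with $S_0=S_n=0$ and $S_1,\dots,S_{n-1}>0$.
  Its \emph{weight} is $\prod_{i=1}^n p(S_i-S_{i-1})$. Let $w_n$ be the integral of the
  weight over all excursions of length $n$, and let $\Q_n$ be the law obtained by
  dividing the weight by $w_n$. The \emph{mean shape} is the sequence
  \[
    m_{n,r}=\E_{\Q_n}S_r,\qquad 0\le r\le n.
  \]
\end{definition}

In physics this statistic is known as the average shape of a fluctuation or avalanche.
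It is used to compare models of crackling noise with experiments \cite{SDM01}; see
\cite{BP26} for a recent account. For Gaussian steps of variance one, $m_{n,r}$ is
asymptotic to $\sqrt{8n/\pi}\sqrt{t(1-t)}$ with $t=r/n$, which is a semicircle up to
scaling. Baldassarri, Colaiori, and Castellano \cite{BCC03,CBC04} simulated L\'evy
flights with step density
\begin{equation}\label{eq:powerlaw}
  p(y)=\frac{\mu}{2}(1+|y|)^{-1-\mu},\qquad \mu>0.
\end{equation}
They found the same curve for every $\mu$ they tried, even when the steps have no mean.
This is unexpected, since for $\mu<2$ the free walk grows like $t^{1/\mu}$ and not like
$t^{1/2}$. Their conclusion is what we call the \emph{semicircle conjecture}:
\begin{quote}
  For symmetric L\'evy flights of any index, $m_{n,\lfloor tn\rfloor}/a_n$ converges to a
  constant multiple of $\sqrt{t(1-t)}$.
\end{quote}
They state in \cite[Section~III.C]{CBC04} that they could not prove it, the obstacle being
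that the method of images fails for walks with long jumps. For Cauchy steps they
recovered the semicircle from a formula fitted to numerical data. We know of no later
proof for any $\alpha<2$.

The limit in law of the excursion is known. Let
$u_n^{\pm}=\PP(\pm S_1>0,\dots,\pm S_n>0)$, and let $q_n^{\pm}$ be the density or mass
function of $\pm S_n$ conditioned on this event. Let $g^{\pm}$ be the density of the
endpoint of the \emph{meander} of $\pm X$, that is, of $\pm X$ conditioned to be positive
on $(0,1]$. The following results are due to Caravenna and Chaumont, who build on local
limit theorems of Vatutin and Wachtel \cite{VW09} and Doney \cite{Don12}.

\begin{proposition}[{\cite[Sections~2, 4, and 5]{CC13}}]\label{prop:known}
  Let $S$ be an $(\alpha,\rho)$-flight, and put
  $\kappa=\exp(-\sum_{k\ge1}\PP(S_k=0)/k)\in(0,1]$. As $n\to\infty$:
  \begin{enumerate}
  \item\label{it:llt} $a_nq_n^{\pm}(x)-g^{\pm}(x/a_n)\to0$ uniformly in $x>0$
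    (with $x\in\mathbb Z$ in the integer case);
  \item\label{it:wn} $w_n\sim\kappa\, g(0)/(na_n)$;
  \item\label{it:inv} under $\Q_n$, the process $(S_{\lfloor tn\rfloor}/a_n)_{0\le t\le1}$
    converges in law, in the Skorokhod topology, to the bridge $\ee$ of $X$ from $0$ to
    $0$ conditioned to stay positive.
  \end{enumerate}
\end{proposition}

We call $\ee$ the \emph{stable excursion}; it was constructed by Chaumont \cite{Cha97}.
Proposition~\ref{prop:known} leaves two questions open. The first is the value of
$\E\,\ee(t)$. The densities $g^\pm$ are in general not elementary: their asymptotics are
given in \cite{DS10}, and series and integral representations in \cite{KP13,CM19}. The
closest explicit result we know is due to Profeta \cite{Pro21}, who determined the law of
the area under $\ee$ when $X$ has no negative jumps. This assumption excludes all
symmetric processes with $\alpha<2$. The second question is whether the means converge,
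and we will see that they do not always do so.

Our approach to the first question comes from lattice path enumeration. Asinowski, Hackl,
and Selkirk \cite[Section~3]{AHS22} count the down-steps between the $r$-th and
$(r+1)$-th up-steps of generalized Dyck paths. They mark the path at position $r$ and
distinguish two cases according to the height of the mark. Paths with a high mark
correspond to paths marked at position $r-1$, and paths with a low mark split into two
independent pieces. Consecutive counts therefore differ by a single product. We carry
this scheme over to walks with arbitrary real steps, and use the final height of the path
as the dividing line. The resulting recurrence gives the probability that one meander ends
above another. By self-similarity, the derivative of this probability is the mean shape.

\section{Outline and summary of results}\label{sec:summary}

Section~\ref{sec:marked} contains the recurrence for marked paths and its solution.
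In Section~\ref{sec:stable} we deduce the mean of the stable excursion.
Section~\ref{sec:asy} returns to random walks: there we prove the semicircle conjecture
(Theorem~\ref{thm:main} and Corollary~\ref{cor:semicircle}), show that the threshold
$\alpha=1/2$ in our hypotheses is sharp, and discuss steps with a drift. In
Section~\ref{sec:jump} we use Laplace transforms to treat excursions that are stopped
when they jump across zero. Two longer computations are placed in the appendices.
The formulas are collected in Table~\ref{tab:summary}.

\begin{table}[htbp]
  \centering
  \caption{Summary of formulas. Here $0<t<1$ and $\gamma=1/\alpha$.}\label{tab:summary}
  \medskip
  \renewcommand{\arraystretch}{2}
  \begin{tabular}{|l|p{4.7cm}|c|}
    \hline
    Corollary~\ref{cor:compare} & Probability that a meander of length $r$ ends above a
      dual one of length $s$ & $\dfrac{r}{r+s}$\\[1ex] \hline
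    Theorems~\ref{thm:stable}, \ref{thm:main} & $\E\,\ee(t)$, and the limit of
      $m_{n,\lfloor tn\rfloor}/a_n$ &
      $\dfrac{\alpha}{\Gamma(1+\gamma)}\,t^{\rho}(1-t)^{1-\rho}$\\[1ex] \hline
    Proposition~\ref{prop:drift} & Limit of $m_{n,\lfloor tn\rfloor}/n$ for power-law
      steps with mean $d>0$ & $d\cdot t$\\[1ex] \hline
    Theorem~\ref{thm:jump} & Mean of the first-passage excursion, $\alpha>1/2$ &
      $\dfrac{\alpha\,\Gamma(2-\gamma)\,t^{\rho}\,{}_2F_1(2-\gamma,\rho-1;1+\rho;t)}
      {\Gamma(2-\rho)\Gamma(1+\rho)}$\\[1ex] \hline
  \end{tabular}
\end{table}

\section{Marked meanders: A bijective approach}\label{sec:marked}

In this section $S$ is any real random walk with independent and identically distributed
steps. We write
\[
  u_j=\PP(S_1>0,\dots,S_j>0),\qquad v_j=\PP(S_1\le0,\dots,S_j\le0),\qquad u_0=v_0=1.
\]

\begin{definition}[$r$-marked meander]
  Let $n\ge1$ and $0\le r\le n$. A path $(S_0,\dots,S_n)$ with $S_0=0$ is an
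  \emph{$r$-marked meander} if $S_1,\dots,S_n>0$ and $S_j\ge S_n$ for all $r\le j\le n$.
  The probability that the walk is an $r$-marked meander is denoted by $f_{n,r}$.
\end{definition}

In other words, from the mark onwards the path stays weakly above its final height.

\begin{theorem}\label{thm:recurrence}
  Let $n\ge1$. Then $f_{n,0}=0$, and the following statements hold.
  \begin{enumerate}
  \item\label{it:rec} For every step distribution and $1\le r\le n$,
    \begin{equation}\label{eq:rec}
      f_{n,r}=f_{n,r-1}+u_{r-1}\,(v_{n-r}-v_{n-r+1}).
    \end{equation}
  \item\label{it:sol} If $\PP(S_k>0)=\rho$ for all $k\ge1$, then for $0\le r\le n$,
    \begin{equation}\label{eq:sol}
      f_{n,r}=\frac rn\,u_r\,v_{n-r}.
    \end{equation}
  \end{enumerate}
\end{theorem}

We use the reversed path $S'_i=S_n-S_{n-i}$. It consists of the same steps in the
opposite order, so it has the same law as $S$.

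\begin{proof}[Proof of Theorem~\ref{thm:recurrence}~(\ref{it:rec})]
  There are no $0$-marked meanders because $S_0=0<S_n$. For $r\ge1$ we divide the
  $r$-marked meanders into two classes according to the height just before the mark.

  \begin{claim}\label{clm:high}
    The $r$-marked meanders with $S_{r-1}\ge S_n$ have total probability $f_{n,r-1}$.
  \end{claim}
  \begin{proof}
    These are exactly the paths in which the mark can be moved from $r$ to $r-1$.
    Conversely, the mark of an $(r-1)$-marked meander can always be moved to $r$.
  \end{proof}

  \begin{claim}\label{clm:low}
    The $r$-marked meanders with $S_{r-1}<S_n$ have total probability
    $u_{r-1}(v_{n-r}-v_{n-r+1})$.
  \end{claim}
  \begin{proof}
    A path belongs to this class if and only if
    \[
      S_1,\dots,S_{r-1}>0\qquad\text{and}\qquad S_j\ge S_n>S_{r-1}\quad(r\le j\le n),
    \]
    since these conditions force $S_r,\dots,S_n$ to be positive. The first condition
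    involves only the first $r-1$ steps and has probability $u_{r-1}$. The second involves
    only the other steps, and it says that $S'_1,\dots,S'_{n-r}\le0$ and $S'_{n-r+1}>0$.
    Its probability is $v_{n-r}-v_{n-r+1}$.
  \end{proof}

  Adding the contributions of Claims~\ref{clm:high} and~\ref{clm:low} gives \eqref{eq:rec}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:recurrence}~(\ref{it:sol})]
  Sparre Andersen's formulas \cite[Section~XII.7]{Fel71} state that
  \begin{equation}\label{eq:SA}
    \sum_{j\ge0}u_jx^j=\exp\sum_{k\ge1}\frac{x^k}{k}\PP(S_k>0),\qquad
    \sum_{j\ge0}v_jx^j=\exp\sum_{k\ge1}\frac{x^k}{k}\PP(S_k\le0).
  \end{equation}
  Under our assumption these series are $(1-x)^{-\rho}$ and $(1-x)^{\rho-1}$. Hence
  $ru_r=(r-1+\rho)u_{r-1}$ and $\rho v_s=(s+1)(v_s-v_{s+1})$. With $s=n-r$ we obtain
  \[
    ru_rv_s-(r-1)u_{r-1}v_{s+1}
    =u_{r-1}\big(\rho v_s+(r-1)(v_s-v_{s+1})\big)
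    =n\,u_{r-1}(v_s-v_{s+1}).
  \]
  So the right-hand side of \eqref{eq:sol} satisfies \eqref{eq:rec}, and it vanishes
  for $r=0$.
\end{proof}

Cutting the path at the mark gives a second expression for $f_{n,r}$, and with it the
identity that we need.

\begin{corollary}\label{cor:compare}
  Suppose that $\PP(S_k>0)=\rho\in(0,1)$ for all $k\ge1$, and let $r,s\ge1$. Let $U_r$ have
  the law of $S_r$ given $S_1,\dots,S_r>0$, and let $V_s$ be independent of $U_r$ with the
  law of $-S_s$ given $S_1,\dots,S_s\le0$. Then
  \[
    \PP(U_r>V_s)=\frac{r}{r+s}.
  \]
\end{corollary}
\begin{proof}
  A path of length $n=r+s$ is an $r$-marked meander if and only if $S_1,\dots,S_r>0$,
  $S'_1,\dots,S'_s\le0$, and $S_r+S'_s>0$. The first $r$ and the last $s$ steps are
  independent, so $f_{n,r}=u_rv_s\,\PP(U_r>V_s)$. Now compare with \eqref{eq:sol}.
\end{proof}

The hypothesis holds for every symmetric step distribution without atoms, and for strictly
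stable steps. In the symmetric case, for example, $u_j=v_j=\binom{2j}{j}4^{-j}$, and
\eqref{eq:rec} gives $f_{3,1}=1/16$, $f_{3,2}=1/8$, and $f_{3,3}=5/16$. A meander with two
steps thus ends above an independent one with a single step with probability
$f_{3,2}/(u_2v_1)=2/3$, however heavy the tails are.

\section{From marked meanders to stable excursions}\label{sec:stable}

The goal of this section is the following formula.

\begin{theorem}\label{thm:stable}
  For $0<t<1$, the stable excursion satisfies $\E\,\ee(t)=F(t)$, where
  \begin{equation}\label{eq:F}
    F(t)=\frac{\alpha}{\Gamma(1+1/\alpha)}\,t^{\rho}(1-t)^{1-\rho}.
  \end{equation}
\end{theorem}

Let $M^+$ and $M^-$ be independent with densities $g^+$ and $g^-$, and let
$g_t^{\pm}(x)=t^{-\gamma}g^{\pm}(t^{-\gamma}x)$ be the density of $t^\gamma M^\pm$.
By \cite[Theorem~1 and Lemma~8]{DS10}, the densities $g^\pm$ are continuous and bounded,
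and $g^+(x)=O(x^{-1-\alpha})$ as $x\to\infty$ if $X$ has positive jumps. For $\alpha<2$ at
least one of $X$ and $-X$ has positive jumps, and for $\alpha=2$ both $g^\pm$ are Rayleigh
densities. So at least one of the functions $xg^+(x)$ and $xg^-(x)$ is bounded.

\begin{lemma}\label{lem:moment}
  For $0<t<1$ we have
  $\displaystyle\int_0^\infty x\,g_t^+(x)\,g_{1-t}^-(x)\,dx=\alpha\,t(1-t)$.
\end{lemma}
\begin{proof}
  Apply Corollary~\ref{cor:compare} to the walk $S_k=X_k$, which is a flight with
  $a_n=n^\gamma$. By Proposition~\ref{prop:known}~(\ref{it:llt}), the pair
  $(r^{-\gamma}U_r,s^{-\gamma}V_s)$ converges in law to $(M^+,M^-)$ as $r,s\to\infty$.
  Letting $s/r\to\lambda^{\alpha}$ gives
  \begin{equation}\label{eq:ratio}
    \PP(M^+>\lambda M^-)=\frac{1}{1+\lambda^{\alpha}},\qquad\lambda>0.
  \end{equation}
  The density of $M^+/M^-$ at $\lambda$ is $\int_0^\infty yg^+(\lambda y)g^-(y)\,dy$.
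  Therefore, for almost every $\lambda$,
  \begin{equation}\label{eq:ratio-density}
    \lambda\int_0^\infty y\,g^+(\lambda y)\,g^-(y)\,dy
    =\frac{\alpha\lambda^{\alpha}}{(1+\lambda^{\alpha})^2}.
  \end{equation}
  The left-hand side equals both $\E[\lambda M^-g^+(\lambda M^-)]$ and
  $\E[\lambda^{-1}M^+g^-(\lambda^{-1}M^+)]$. By dominated convergence in one of these
  expressions it is continuous in $\lambda$, so \eqref{eq:ratio-density} holds for all
  $\lambda>0$. It remains to take $\lambda^\alpha=(1-t)/t$ and to substitute
  $x=(1-t)^\gamma y$.
\end{proof}

Next we record the one-dimensional laws of $\ee$. Their product form is a standard
consequence of Proposition~\ref{prop:known}; we give the argument because we need the
constant.

\begin{lemma}\label{lem:marginal}
  For $0<t<1$, the variable $\ee(t)$ has density
  \[
    h_t(x)=\frac{t^{\rho-1}(1-t)^{-\rho}}{\Gamma(1+\gamma)}\,g_t^+(x)\,g_{1-t}^-(x).
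  \]
  For every $(\alpha,\rho)$-flight, if $r/n\to t$, then the law of $S_r/a_n$ under $\Q_n$
  converges to that of $\ee(t)$.
\end{lemma}
\begin{proof}
  Let $G^\pm(x)=\sum_n u_n^\pm x^n$. Applying the first formula in \eqref{eq:SA} to $S$
  and $-S$ shows that $G^+(x)G^-(x)\sim\kappa/(1-x)$ as $x\uparrow1$. Since
  $\PP(S_k>0)\to\rho$ and $\PP(S_k<0)\to1-\rho$, it also shows that $G^+$ and $G^-$ are
  regularly varying in $1/(1-x)$ with indices $\rho$ and $1-\rho$. The sequences
  $u_n^\pm$ are monotone, so Karamata's Tauberian theorem \cite[Section~XIII.5]{Fel71}
  yields
  \[
    u_n^+\sim\frac{G^+(1-1/n)}{n\,\Gamma(\rho)},\qquad
    u_n^-\sim\frac{G^-(1-1/n)}{n\,\Gamma(1-\rho)}.
  \]
  Consequently, for $r/n\to t$,
  \begin{equation}\label{eq:uu}
    u_r^+u_{n-r}^-\sim\frac{\kappa\sin\pi\rho}{\pi n}\,t^{\rho-1}(1-t)^{-\rho}.
  \end{equation}
  Cut an excursion at time $r$ and reverse its second part. This shows that under $\Q_n$
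  the density or mass function of $S_r$ is
  \[
    \frac{u_r^+u_{n-r}^-}{w_n}\,q_r^+(y)\,q_{n-r}^-(y).
  \]
  By \eqref{eq:g0}, \eqref{eq:uu}, and
  Proposition~\ref{prop:known}~(\ref{it:llt},~\ref{it:wn}), $a_n$ times this expression is
  $h_t(y/a_n)+o(1)$, uniformly for $y/a_n$ in compact subsets of $[0,\infty)$. The laws of
  $S_r/a_n$ are tight by Proposition~\ref{prop:known}~(\ref{it:inv}). Hence $h_t$ is a
  probability density, and it is the density of their limit.

  By Proposition~\ref{prop:known}~(\ref{it:inv}) again, $\ee(t)$ has density $h_t$ for all
  $t$ outside a countable set. The paths of $\ee$ are right-continuous and $h_t(x)$ is
  continuous in $t$, so Scheff\'e's lemma extends this to all $t\in(0,1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
  By Lemmas~\ref{lem:marginal} and~\ref{lem:moment},
  \[
    \E\,\ee(t)=\int_0^\infty xh_t(x)\,dx
    =\frac{t^{\rho-1}(1-t)^{-\rho}}{\Gamma(1+\gamma)}\cdot\alpha\,t(1-t)=F(t).\qedhere
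  \]
\end{proof}

\begin{remark}\label{rem:checks}
  For $\alpha=2$ the process $X$ has variance $2$, and $F(t)=\sqrt2\sqrt{8/\pi}\sqrt{t(1-t)}$
  is the Brownian formula. For the symmetric Cauchy process we get $F(t)=\sqrt{t(1-t)}$, as
  predicted in \cite[Equation~(23)]{CBC04}. Integrating \eqref{eq:F} gives the mean area
  \[
    \E\int_0^1\ee(t)\,dt=\frac{\pi\alpha\rho(1-\rho)}{2\,\Gamma(1+\gamma)\sin\pi\rho}.
  \]
  If $X$ has no negative jumps, then $\rho=1-\gamma$, and this becomes Profeta's value
  $\frac{\alpha-1}{2}\Gamma(1-\gamma)$ from \cite{Pro21}.
\end{remark}

\begin{remark}
  It should also be possible to extract \eqref{eq:ratio} from the Mellin transforms in
  \cite{KP13}. The route through Theorem~\ref{thm:recurrence} explains why $\alpha$ only
  affects the amplitude of $F$: the probability $r/(r+s)$ does not involve $\alpha$, which
  enters only when a ratio of lengths is converted into a ratio of heights.
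\end{remark}

\section{Asymptotics for the mean shape}\label{sec:asy}

We now prove that the means of the discrete excursions converge. For small $\alpha$ we
need the condition
\begin{equation}\label{eq:L}
  p(y)=O\big(\PP(|\xi_1|\ge|y|)/|y|\big)\qquad\text{as }|y|\to\infty.
\end{equation}

\begin{theorem}\label{thm:main}
  Let $S$ be an $(\alpha,\rho)$-flight. If $\alpha\le1/2$, assume in addition that
  \eqref{eq:L} holds. Then, with $F$ as in \eqref{eq:F},
  \[
    \lim_{n\to\infty}\ \max_{0\le r\le n}\Big|\frac{m_{n,r}}{a_n}-F\Big(\frac rn\Big)\Big|=0.
  \]
\end{theorem}

The density \eqref{eq:powerlaw} satisfies \eqref{eq:L} and defines a flight with
$\alpha=\min(\mu,2)$ and $\rho=1/2$. The conjecture is therefore a special case.

\begin{corollary}[\textbf{Semicircle law}]\label{cor:semicircle}
  For every symmetric flight covered by Theorem~\ref{thm:main}, and in particular for the
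  steps \eqref{eq:powerlaw} with any $\mu>0$, we have uniformly for $0\le t\le1$
  \[
    \lim_{n\to\infty}\frac{m_{n,\lfloor tn\rfloor}}{a_n}
    =\frac{\alpha}{\Gamma(1+1/\alpha)}\sqrt{t(1-t)}.
  \]
\end{corollary}

\subsection{The height of an excursion}

In view of Lemma~\ref{lem:marginal}, what remains to be shown is uniform integrability.
We first remove the positivity constraint by the Cycle Lemma \cite{DM47}, in the manner of
Vervaat \cite{Ver79}. For a measurable set $A$ of step sequences, let
\[
  W_n(A)=\int\mathbf 1_A(x_1,\dots,x_n)\prod_{i=1}^np(x_i)\,dx_1\cdots dx_{n-1},
  \qquad x_n=-(x_1+\dots+x_{n-1}),
\]
be the total weight of the paths in $A$ with $S_n=0$. This measure is invariant under
permutations of the steps. We call $A$ \emph{cyclic} if, among sequences with sum zero,
it is invariant under cyclic shifts.

\begin{observation}\label{obs:W}
  \begin{enumerate}
  \item\label{it:cyc} If $A$ is cyclic, then $\Q_n(A)\le W_n(A)/(nw_n)$. If the steps have
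    a density, then $nw_n=p_n(0)$.
  \item\label{it:free} If $A$ does not depend on some $j$ of the steps, then
    $W_n(A)\le\PP(A)\sup p_j$.
  \item\label{it:one} If $A$ does not depend on $\xi_i$, then
    $W_n(A\cap\{\xi_i\in I\})\le\PP(A)\sup_{y\in I}p(y)$ for every Borel set $I$.
  \end{enumerate}
\end{observation}
\begin{proof}
  If $S_n=0$, the cyclic shift starting at time $i$ is an excursion if and only if $i$ is
  the only index at which $S_0,\dots,S_{n-1}$ attains its minimum. So at most one of the
  $n$ shifts is an excursion, and in the density case exactly one is, almost everywhere.
  This proves (\ref{it:cyc}). For (\ref{it:free}), let $\Sigma$ be the sum of the other
  $n-j$ steps; then $W_n(A)=\E[\mathbf 1_A\,p_j(-\Sigma)]$. The same formula with $j=1$ and
  $p\mathbf 1_I$ in place of $p_j$ gives (\ref{it:one}).
\end{proof}

A path that goes far from zero and comes back has to make two large moves, and many more
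if all of its steps are small. The next lemma makes this precise. The centering constant
$d$ is needed only in Appendix~\ref{app:drift}.

\begin{lemma}\label{lem:swings}
  Let $n\ge3$, $k\ge1$, $z>0$, and $d\in\mathbb R$. Put $T_j=S_j-dj$,
  $T^*=\max_{j\le n}|T_j|$, and $b_n=\sup p_{\lfloor n/3\rfloor}$.
  \begin{enumerate}
  \item\label{it:two} If $d=0$, then $W_n(T^*\ge z)\le3b_n\,\PP(T^*\ge z/6)^2$.
  \item\label{it:many} For any $d$,
    \[
      W_n\Big(T^*\ge z,\ \max_i|\xi_i-d|\le\frac z{4k}\Big)
      \le2b_n\,\PP\Big(T^*\ge\frac z{8k}\Big)^k.
    \]
  \end{enumerate}
\end{lemma}
\begin{proof}
  Call an interval of steps $(i,j]$ a \emph{$y$-swing} if $|T_j-T_i|\ge y$. A walk with a
  $y$-swing reaches distance $y/2$ from its starting point. Restart the walk at the first
  time when a $y$-swing has been completed, and repeat. By the strong Markov property,
  \begin{equation}\label{eq:swings}
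    \PP(\text{a walk with at most $n$ steps has $k$ disjoint $y$-swings})
    \le\PP(T^*\ge y/2)^k.
  \end{equation}
  Note also that $\sup p_j$ is non-increasing in $j$.

  (\ref{it:two}) Divide the steps into three consecutive blocks of length at least
  $\lfloor n/3\rfloor$. If $|S_j|\ge z$ and $S_n=0$, then $(0,j]$ and $(j,n]$ are disjoint
  $z$-swings. Each of them contains a $(z/3)$-swing lying within one block. At least one
  block contains neither of these two smaller swings, so after deleting that block we still
  have two disjoint $(z/3)$-swings. For each of the three choices of the deleted block, apply
  Observation~\ref{obs:W}~(\ref{it:free}) and \eqref{eq:swings}.

  (\ref{it:many}) Divide the steps into two consecutive blocks of length at least
  $\lfloor n/2\rfloor$. If $T^*\ge z$, then one of them contains a $(z/2)$-swing. Put
  $y=z/(4k)$ and cut this swing from left to right, ending a piece as soon as its displacement
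  is at least $y$ in absolute value. Since $|\xi_i-d|\le y$, every piece has displacement less
  than $2y$ in absolute value, and so does the incomplete remainder. As $z/2=2ky$, there are at
  least $k$ complete pieces, and these are disjoint $y$-swings. Now apply
  Observation~\ref{obs:W}~(\ref{it:free}) to the other block, and use \eqref{eq:swings}.
\end{proof}

We also need a standard estimate for the unconditioned walk. From now on, $C$ denotes
constants that depend neither on $n$ nor on $x$.

\begin{lemma}\label{lem:free}
  Let $S$ be an $(\alpha,\rho)$-flight and $0<\beta<\alpha$. There is an $x_0$ such that for
  all $n\ge1$ and $x\ge x_0$,
  \[
    \PP\Big(\max_{j\le n}|S_j|\ge xa_n\Big)\le Cx^{-\beta}
    \qquad\text{and}\qquad n\,\PP(|\xi_1|\ge xa_n)\le Cx^{-\beta}.
  \]
\end{lemma}
\begin{proof}
  By Skorokhod's functional limit theorem, there is an $L$ such that for every $N$ the event
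  $\max_{j\le N}|S_j|<La_N$ has probability at least $1/2$. Take $N=kn$. Dividing the steps
  into $k$ blocks of length $n$, or into single steps, we get
  \[
    \Big(1-\PP\big(\max_{j\le n}|S_j|\ge2La_{kn}\big)\Big)^k\ge\frac12,\qquad
    \big(1-\PP(|\xi_1|\ge2La_{kn})\big)^{kn}\ge\frac12.
  \]
  So both quantities in the lemma are at most $1/k$ whenever $xa_n\ge2La_{kn}$. By Potter's
  bounds \cite[Theorem~1.5.6]{BGT87} we have $a_{kn}\le C_0k^{1/\beta}a_n$ for all $k,n\ge1$.
  We may therefore take $k=\lfloor(x/(2LC_0))^\beta\rfloor$.
\end{proof}

\begin{proposition}\label{prop:tail}
  Under the assumptions of Theorem~\ref{thm:main}, there is a $\delta>0$ such that
  \[
    \Q_n\Big(\max_{j\le n}S_j\ge2xa_n\Big)\le Cx^{-1-\delta}
  \]
  for all sufficiently large $n$ and $x$.
\end{proposition}
\begin{proof}
  The maximum of an excursion equals its range $R=\max_jS_j-\min_jS_j$. The event
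  $\{R\ge2xa_n\}$ is cyclic, and it implies $\max_j|S_j|\ge xa_n$. By
  Observation~\ref{obs:W}~(\ref{it:cyc}) and Proposition~\ref{prop:known}~(\ref{it:wn}), the
  probability in question is at most
  \begin{equation}\label{eq:toW}
    Ca_n\,W_n\Big(\max_{j\le n}|S_j|\ge xa_n\Big).
  \end{equation}
  Gnedenko's local limit theorem gives $b_n\le C/a_n$.

  If $\alpha>1/2$, choose $\beta\in(1/2,\alpha)$. By Lemma~\ref{lem:swings}~(\ref{it:two}) and
  Lemma~\ref{lem:free}, the quantity \eqref{eq:toW} is at most $Cx^{-2\beta}$.

  If \eqref{eq:L} holds, choose $\beta\in(0,\alpha)$ and an integer $k>1/\beta$, and put
  $y=xa_n/(4k)$. By Observation~\ref{obs:W}~(\ref{it:one}), condition \eqref{eq:L}, and
  Lemma~\ref{lem:free}, the paths with some $|\xi_i|>y$ contribute to \eqref{eq:toW} at most
  \[
    Ca_n\,n\sup_{|y'|>y}p(y')\le Ca_n\,\frac{n\,\PP(|\xi_1|\ge y)}{y}\le Cx^{-1-\beta}.
  \]
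  By Lemma~\ref{lem:swings}~(\ref{it:many}) with $d=0$ and Lemma~\ref{lem:free}, the other
  paths contribute at most $Cx^{-k\beta}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Since $F$ is continuous on $[0,1]$, it suffices to show that $m_{n,r}/a_n\to F(t)$ along
  every sequence with $n\to\infty$ and $r/n\to t\in[0,1]$. By Proposition~\ref{prop:tail}, the
  variables $S_r/a_n$ are uniformly integrable under $\Q_n$ for large $n$. For $0<t<1$ the
  result follows from Lemma~\ref{lem:marginal} and Theorem~\ref{thm:stable}. For $t=0$,
  Proposition~\ref{prop:known}~(\ref{it:inv}) and $\ee(0+)=\ee(0)=0$ show that $S_r/a_n\to0$ in
  probability. The case $t=1$ reduces to $t=0$, because $(S_{n-j})_{0\le j\le n}$ is distributed
  as the excursion of the $(\alpha,1-\rho)$-flight $-S$.
\end{proof}

\subsection{The threshold $\alpha=1/2$}

For $\alpha\le1/2$, symmetry and power-law tail probabilities are not enough for the
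semicircle law.

\begin{proposition}\label{prop:counter}
  For every $\alpha\in(0,1/2]$ there is a symmetric $(\alpha,1/2)$-flight with
  $\PP(|\xi_1|>x)\sim\frac12x^{-\alpha}$ such that $m_{n,r}=\infty$ for all $0<r<n$.
\end{proposition}
\begin{proof}
  For $j\ge0$ let $x_j=\lceil e^{\sqrt j}\rceil$ and
  $c_j=e^{-\alpha\sqrt j}-e^{-\alpha\sqrt{j+1}}$, so that $\sum_jc_j=1$. Put mass $1/2$ at $0$
  and mass $c_j/4$ at each of $\pm x_j$, adding masses where points coincide. Since $x_0=1$,
  this distribution is aperiodic. Since $x_{j+1}/x_j\to1$, it has the stated tail, and so it
  defines an $(\alpha,1/2)$-flight. Now consider the excursions that consist of a step $x$,
  then $n-2$ zero steps, and then a step $-x$. They show that
  \[
    w_nm_{n,r}\ge2^{2-n}\sum_{x\ge1}x\,p(x)^2\ge2^{-2-n}\sum_{j\ge0}x_jc_j^2.
  \]
  The last series diverges, because $x_jc_j^2\sim\alpha^2e^{(1-2\alpha)\sqrt j}/(4j)$.
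\end{proof}

\begin{remark}
  The same threshold appears in the strong renewal theorem of Garsia and Lamperti
  \cite{GL62}, and \eqref{eq:L} is the condition used by Doney \cite{Don97} to go below it
  in that setting.
\end{remark}

\subsection{Steps with a drift}

The effect of adding a constant $d>0$ to the steps \eqref{eq:powerlaw} is examined
numerically in \cite[Section~III.D]{CBC04}. The prediction made there is a triangle for
$1<\mu<2$, and a semicircle for $\mu<1$ and for $\mu\ge2$.

For $\mu<1$ the drift is negligible compared with $a_n$, so Theorem~\ref{thm:main} confirms
the semicircle. For $\mu=1$, the variable $S_n/n$ converges to $d$ plus a Cauchy variable of
scale $\pi/2$. Theorem~\ref{thm:main} then applies with
$\rho=\frac12+\frac1\pi\arctan\frac{2d}{\pi}$, and the shape $t^\rho(1-t)^{1-\rho}$ moves from
the semicircle towards the triangle as $d$ grows. For $\mu>1$ the excursion is governed by a
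single large step, a mechanism familiar from work of Durrett \cite{Dur80}.

\begin{proposition}\label{prop:drift}
  Suppose that the steps have mean $d>0$ and a density such that $p(y)(1+|y|)^{1+\mu}$ is
  bounded away from $0$ and $\infty$, where $\mu>1$. Then
  $m_{n,\lfloor tn\rfloor}/n\to d\cdot t$ for $0<t<1$.
\end{proposition}

The proof is given in Appendix~\ref{app:drift}. The proposition confirms the triangle for
$1<\mu<2$. It also shows that for power-law steps with a drift the limit is still a triangle
when $\mu\ge2$.

\section{Excursions ending with a jump: A transform approach}\label{sec:jump}

A process with negative jumps usually leaves the positive half-line by jumping over zero.
This suggests a second notion of excursion, in which we prescribe the time of this jump but
not where it lands. Let $\nn$ be the It\^o measure of the excursions $\omega$ of
$X_t-\inf_{s\le t}X_s$ away from zero, and let $\zeta$ be their lifetime. We normalize $\nn$ by
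$\nn(\zeta>\ell)=\ell^{\rho-1}/\Gamma(\rho)$.

\begin{definition}[First-passage excursion]
  The \emph{first-passage excursion} $\tilde\ee$ is the process on $[0,1)$ such that under
  $\nn$, given $\zeta=\ell$, the path $\omega$ is distributed as
  $\ell^{\gamma}\tilde\ee(\cdot/\ell)$.
\end{definition}

This is the normalized excursion of \cite{Cha97} and \cite[Section~VIII.4]{Ber96}. It has
the same law as $\ee$ if $X$ has no negative jumps.

\begin{theorem}\label{thm:jump}
  If $\alpha>1/2$, then for almost every $t\in(0,1)$,
  \begin{equation}\label{eq:jump}
    \E\,\tilde\ee(t)=\frac{\alpha\,\Gamma(2-\gamma)}{\Gamma(2-\rho)\Gamma(1+\rho)}\;
    t^{\rho}\,{}_2F_1(2-\gamma,\rho-1;1+\rho;t).
  \end{equation}
  If $\alpha\le1/2$, then $\int_0^1\E\,\tilde\ee(t)\,dt=\infty$.
\end{theorem}

As in Section~\ref{sec:stable}, we compare two independent pieces of a path and then
differentiate with respect to their scale. For $\sigma,\tau>0$, let $Y_\sigma$ be the supremum
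of $X$ up to an independent exponential time of rate $\sigma$. Let $Z_\tau$ be defined in the
same way from an independent copy of $-X$. The following lemma is proved in
Appendix~\ref{app:min}.

\begin{lemma}\label{lem:min}
  Let $\alpha>1/2$ and $K=\Gamma(\gamma)\Gamma(2-\gamma)\sin(\pi\rho)/\pi$. For $\sigma\ne\tau$,
  \[
    \E\min(Y_\sigma,Z_\tau)=K\int_0^1\big(\sigma t+\tau(1-t)\big)^{-\gamma}\,dt.
  \]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:jump}]
  We use two facts about $\nn$. First, the Laplace transform of \cite[Lemma~6]{DS10} gives,
  for measurable $\varphi\ge0$,
  \[
    \int_0^\infty e^{-r}\,\nn\big(\varphi(\omega_r);\zeta>r\big)\,dr=\E\,\varphi(Y_1).
  \]
  Second, $\omega$ is Markovian under $\nn$, with the transitions of $X$ killed on leaving
  $(0,\infty)$ \cite{Cha97}. Given $\omega_r=x$, the mean of $e^{-\tau(\zeta-r)}$ is therefore
  $\PP(Z_\tau>x)$. Taking $\varphi(x)=x\,\PP(Z_\tau>x)$, we obtain
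  \[
    \E[Y_1;Y_1<Z_\tau]=\nn\Big(\int_0^\zeta\omega_r\,e^{-r-\tau(\zeta-r)}\,dr\Big).
  \]
  On the right, condition on $\zeta=\ell$, put $r=t\ell$, and integrate over $\ell$ against
  $(1-\rho)\ell^{\rho-2}\,d\ell/\Gamma(\rho)$. This gives
  \begin{equation}\label{eq:transform}
    \E[Y_1;Y_1<Z_\tau]=\frac{(1-\rho)\Gamma(\rho+\gamma)}{\Gamma(\rho)}
    \int_0^1\frac{\E\,\tilde\ee(t)}{(t+\tau(1-t))^{\rho+\gamma}}\,dt.
  \end{equation}

  Suppose that $\alpha\le1/2$. Since $0<\rho<1$, the process $X$ has jumps of both signs, so
  $\PP(Y_1>x)$ and $\PP(Z_1>x)$ are at least $cx^{-\alpha}$ for $x\ge1$ and some $c>0$. For
  $\tau=1$ the left-hand side of \eqref{eq:transform} is at least
  $c\,\E[Y_1^{1-\alpha};Y_1\ge1]$, which is infinite because $1-\alpha\ge\alpha$.

  Now let $\alpha>1/2$ and $\tau=1-x$ with $0<x<1$. By monotone convergence, the right
  derivative of $\theta\mapsto\E\min(\theta Y_1,Z_\tau)$ at $\theta=1$ is $\E[Y_1;Y_1<Z_\tau]$.
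  Since $\theta Y_1$ has the law of $Y_{\theta^{-\alpha}}$, Lemma~\ref{lem:min} gives
  \begin{equation}\label{eq:derivative}
    \E[Y_1;Y_1<Z_\tau]=K\int_0^1t\,\big(1-x(1-t)\big)^{-\gamma-1}\,dt.
  \end{equation}
  The right-hand sides of \eqref{eq:transform} and \eqref{eq:derivative} are power series in
  $x$ with non-negative coefficients. Comparing the coefficients of $x^k$ yields
  \begin{equation}\label{eq:moments}
    \int_0^1(1-t)^k\,\E\,\tilde\ee(t)\,dt
    =\frac{\alpha\,\Gamma(2-\gamma)}{\Gamma(2-\rho)}\cdot
    \frac{\Gamma(k+1+\gamma)}{(k+1)(k+2)\,\Gamma(k+\rho+\gamma)},\qquad k\ge0.
  \end{equation}
  The hypergeometric series in \eqref{eq:jump} converges absolutely on $[0,1]$, since
  $(1+\rho)-(2-\gamma)-(\rho-1)=\gamma>0$. Termwise integration and Gauss's summation theorem
  show that
  \begin{align*}
    \int_0^1(1-t)^kt^\rho\,{}_2F_1(2-\gamma,\rho-1;1+\rho;t)\,dt
    &=\frac{\Gamma(1+\rho)\,k!}{\Gamma(k+2+\rho)}\,{}_2F_1(2-\gamma,\rho-1;k+2+\rho;1)\\
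    &=\frac{\Gamma(1+\rho)\,\Gamma(k+1+\gamma)}{(k+1)(k+2)\,\Gamma(k+\rho+\gamma)}.
  \end{align*}
  So both sides of \eqref{eq:jump} have the moments \eqref{eq:moments}. An integrable function
  on $[0,1]$ is determined almost everywhere by its moments, which completes the proof.
\end{proof}

\begin{remark}
  Without negative jumps we have $2-\gamma=1+\rho$. The hypergeometric function is then
  $(1-t)^{1-\rho}$, and \eqref{eq:jump} reduces to \eqref{eq:F}, which was obtained by a
  different argument. In all other cases the right-hand side of \eqref{eq:jump} has the
  positive limit
  \[
    \frac{\alpha\,\Gamma(\gamma)\Gamma(2-\gamma)}{\Gamma(2-\rho)\Gamma(\rho+\gamma-1)}
  \]
  as $t\uparrow1$. For symmetric processes with $1/2<\alpha<2$, the mean shape of $\tilde\ee$
  is thus asymmetric and varies with $\alpha$. The return to zero is essential for the
  semicircle law.
\end{remark}

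\section*{Conclusion}

A recurrence for marked paths, of the kind used for down-steps in generalized Dyck paths,
led us to the distribution-free identity of Corollary~\ref{cor:compare}. From this identity
we derived the mean shape of stable excursions, and together with the Cycle Lemma it gave
the semicircle law for L\'evy flights and its asymmetric extension.

Several questions remain. We have no formula for the variance of $\ee(t)$, and no necessary
and sufficient replacement for \eqref{eq:L} when $\alpha\le1/2$. We have proved
Theorem~\ref{thm:jump} only for stable processes, and it would be natural to seek a
version for random walks.

\appendix

\section{Proof of Proposition~\ref{prop:drift}}\label{app:drift}

\begin{proof}
  We first bound $p_n(0)$ from below. Let $B_i$ be the event that all steps other than $\xi_i$
  exceed $-dn/2$ and that their sum lies in $(dn/2,2dn)$. Then $\PP(B_i)\to1$ by the law of large
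  numbers and because $n\,\PP(\xi_1\le-dn/2)\to0$. If $S_n=0$, then $B_i$ forces
  $-2dn<\xi_i<-dn/2$. So the events $B_1,\dots,B_n$ are disjoint on $\{S_n=0\}$, and each has
  weight at least $cn^{-1-\mu}$ for large $n$ and some $c>0$. Hence $p_n(0)\ge cn^{-\mu}$, and by
  Observation~\ref{obs:W}~(\ref{it:cyc}),
  \begin{equation}\label{eq:drift-cyc}
    \Q_n(A)\le Cn^{\mu}\,W_n(A)\qquad\text{for every cyclic }A.
  \end{equation}

  Let $T_j=S_j-dj$ and fix $\beta\in(1,\min(\mu,2))$. The inequalities of Doob and of von Bahr
  and Esseen \cite{BE65} give $\PP(T^*\ge z)\le Cnz^{-\beta}$. Choose an integer $k$ with
  $k(\beta-1)\ge\mu+1$, and for $x\ge d$ put
  \[
    G_x=\Big\{T^*\ge xn,\ \max_i|\xi_i-d|\le\frac{xn}{4k}\Big\}.
  \]
  Since $p$ is bounded, Lemma~\ref{lem:swings}~(\ref{it:many}) shows that
  \begin{equation}\label{eq:Gx}
    W_n(G_x)\le C\big(n^{1-\beta}x^{-\beta}\big)^k\le Cn^{-1-\mu}x^{-2}.
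  \end{equation}
  If the range $R$ of $S$ is at least $4xn$, then $T^*\ge xn$. In that case either $G_x$ occurs
  or some $|\xi_i-d|$ exceeds $xn/(4k)$. By \eqref{eq:drift-cyc}, \eqref{eq:Gx}, and
  Observation~\ref{obs:W}~(\ref{it:one}),
  \[
    \Q_n(R\ge4xn)\le Cn^\mu\big(n^{-1-\mu}x^{-2}+n\,(xn)^{-1-\mu}\big)\le Cx^{-2}.
  \]
  So the variables $S_{\lfloor tn\rfloor}/n$ are uniformly integrable, and it remains to show
  that they converge in probability.

  Fix $\varepsilon>0$. Call the step $\xi_i$ \emph{good} if the other $n-1$ steps, read cyclically
  from $\xi_{i+1}$, have their $j$-th partial sum within $\varepsilon n$ of $dj$ for every $j$.
  This event does not depend on $\xi_i$, and its probability tends to $1$ by the strong law of
  large numbers. The event $N$ that no step is good is cyclic. If $S_n=0$, then $T^*\ge dn$, so
  either $G_d$ occurs or some $|\xi_i-d|$ exceeds $dn/(4k)$. Therefore
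  \[
    W_n(N)\le W_n(G_d)+Cn\cdot n^{-1-\mu}\,\PP(\xi_n\text{ is not good})=o(n^{-\mu}),
  \]
  and $\Q_n(N)\to0$ by \eqref{eq:drift-cyc}.

  Finally, consider an excursion with a good step $\xi_i$. The number $S_n-S_i\le0$ lies within
  $\varepsilon n$ of $d(n-i)$, so $n-i\le\varepsilon n/d$. For $r<i$, the height $S_r$ is the
  difference of the cyclic partial sums with indices $n-i+r$ and $n-i$, so
  $|S_r-dr|\le2\varepsilon n$. If $\varepsilon<d(1-t)$, this applies to $r=\lfloor tn\rfloor$.
\end{proof}

\section{Proof of Lemma~\ref{lem:min}}\label{app:min}

\begin{proof}
  Run $X$ up to an independent exponential time $\eta$ of rate $\tau$, and then for a further
  independent exponential time of rate $\sigma$. Let $Y'$ be the supremum over the first
  period, let $Z=Y'-X_\eta$, and let $Y$ be the supremum of $X-X_\eta$ over the second period.
  Then $Y$ is independent of $(Y',Z)$, and $Y$, $Y'$, and (by time reversal) $Z$ have the laws of
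  $Y_\sigma$, $Y_\tau$, and $Z_\tau$. The supremum over both periods is
  \[
    B=\max(Y',\,Y'-Z+Y)=Y+Y'-\min(Y,Z).
  \]
  By monotone convergence,
  \[
    \E\min(Y,Z)=\lim_{\lambda\downarrow0}\frac{\E e^{-\lambda B}-\E e^{-\lambda(Y+Y')}}{\lambda}.
  \]
  Put $\varepsilon_\sigma=1-\E e^{-\lambda Y_\sigma}$. The total length of the two periods has
  density $(\tau\cdot\sigma e^{-\sigma t}-\sigma\cdot\tau e^{-\tau t})/(\tau-\sigma)$. Hence
  $\E e^{-\lambda B}=1-(\tau\varepsilon_\sigma-\sigma\varepsilon_\tau)/(\tau-\sigma)$, and
  \begin{equation}\label{eq:limit}
    \E\min(Y,Z)=\lim_{\lambda\downarrow0}\frac1\lambda
    \Big(\frac{\tau\varepsilon_\tau-\sigma\varepsilon_\sigma}{\tau-\sigma}
    -\varepsilon_\sigma\varepsilon_\tau\Big).
  \end{equation}

  The Wiener--Hopf formula \cite[Section~VI.2]{Ber96}, after an integration by parts, states
  that $1-\varepsilon_\sigma=\exp(-I_\sigma)$, where
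  \[
    I_\sigma=\lambda\int_0^\infty e^{-\lambda x}\,\Pi_\sigma(x)\,dx,\qquad
    \Pi_\sigma(x)=\int_0^\infty e^{-\sigma t}\,\PP(X_t>x)\,\frac{dt}t.
  \]
  We also need two classical facts about stable laws \cite[Sections~2.4--2.6]{Zol86}. For some
  $c_+\ge0$, uniformly in $x>0$,
  \begin{equation}\label{eq:stable-tail}
    \PP(X_1>x)=c_+x^{-\alpha}+O(x^{-2\alpha}),
  \end{equation}
  and for $0<z<\alpha$,
  \begin{equation}\label{eq:stable-mellin}
    \E[X_1^z;X_1>0]=\Gamma(z)\Gamma(1-\gamma z)\,\frac{\sin\pi\rho z}{\pi}.
  \end{equation}
  By \eqref{eq:stable-tail} and scaling, $\PP(X_t>x)\le C(t^{\gamma}/x)^{\beta}$ for every
  $\beta\in(0,\alpha]$, and hence $\Pi_\sigma(x)=O(x^{-\beta})$ on $(0,\infty)$. Choosing
  $1/2<\beta<\min(\alpha,1)$, we get $I_\sigma=O(\lambda^\beta)$. Thus
  $\varepsilon_\sigma=I_\sigma+o(\lambda)$ and $\varepsilon_\sigma\varepsilon_\tau=o(\lambda)$.

  Now let $D=(\tau\Pi_\tau-\sigma\Pi_\sigma)/(\tau-\sigma)$. By \eqref{eq:stable-tail} and scaling,
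  $\sigma\Pi_\sigma(x)=c_+x^{-\alpha}+O(x^{-2\alpha})$. The main term does not depend on $\sigma$,
  so $D(x)=O(x^{-2\alpha})$. Near zero we have $D(x)=O(x^{-\beta})$ for every small $\beta>0$.
  The Mellin transform of $D$ therefore converges absolutely and is analytic in the strip
  $0<\operatorname{Re}z<2\alpha$, which contains $z=1$. In particular $D$ is integrable, and
  \eqref{eq:limit} becomes
  \[
    \E\min(Y,Z)=\int_0^\infty D(x)\,dx.
  \]
  For $0<z<\alpha$, scaling and \eqref{eq:stable-mellin} give
  \begin{align*}
    \int_0^\infty x^{z-1}D(x)\,dx
    &=\frac{\E[X_1^z;X_1>0]}{z}\,\Gamma(\gamma z)\,
      \frac{\tau^{1-\gamma z}-\sigma^{1-\gamma z}}{\tau-\sigma}\\
    &=\Gamma(z)\Gamma(\gamma z)\Gamma(2-\gamma z)\,\frac{\sin\pi\rho z}{\pi z}
      \int_0^1\big(\sigma t+\tau(1-t)\big)^{-\gamma z}\,dt.
  \end{align*}
  The last expression is analytic in the same strip. The identity thus extends to $z=1$, where
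  it is the assertion of the lemma.
\end{proof}

\end{document}
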